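\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Suc}{\mathrm{Suc}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\Foul}{\mathrm{Foul}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}

\begin{document}
\title{On Classifying the Decidable Co-occurrence Classes\\
of First-Order Logic without Equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical prefix classes can be refined by prescribing which pairs of variables may occur together in an atom.
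We classify all classes of this kind, for arbitrary prefixes, in first-order logic with constants and without equality.
Each class either has the finite model property or is a conservative reduction class, and an explicit graph condition tells which.

The decidable classes are exactly those contained in Voigt's generalized Bernays--Sch\"onfinkel--Ramsey fragment or in a new fragment, which we call tame.
The tame fragment contains the G\"odel class, two-variable logic and the generalized Ackermann fragment.
It also contains every prenex sentence in which no atom has two distinct universal variables.
\end{abstract}

\section{Introduction}

For sentences without equality and function symbols, the decidable prefix classes are the subclasses of $\exists^*\forall^*$ and of $\exists^*\forall\forall\exists^*$ \cite{BGG}.
The prefix alone is a coarse criterion, however.
Building on the separated fragment \cite{SVW}, Voigt \cite{Voigt17} showed that any prefix can be admitted if certain variables are forbidden to meet in an atom.
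He obtained the \emph{generalized Bernays--Sch\"onfinkel--Ramsey fragment (GBSR)} and the \emph{generalized Ackermann fragment (GAF)}, and later several more \cite{Voigt19}.
These results give sufficient conditions for decidability.
We determine the exact boundary for logic without equality.

A \emph{pattern} $G$ is a quantifier prefix together with a graph on its variables.
The class $[G]$ consists of the prenex sentences with this prefix in which any two distinct variables of an atom are adjacent.
Constants are allowed, while equality and other function symbols are not.
Complete graphs give the prefix classes.
\emph{Tameness} is a condition on the finite graph, stated in Definition~\ref{def:tame}.

\begin{theorem}[Classification]\label{thm:main}
Let $G$ be a pattern.
\begin{enumerate}[label=(\roman*)]
\item If $[G]\subseteq\text{GBSR}$ or $G$ is tame, then every satisfiable sentence in $[G]$ has a finite model.
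\item Otherwise $[G]$ is a conservative reduction class, even if only unary and binary predicates and two constants are used.
\end{enumerate}
\end{theorem}

Thus decidability of satisfiability, decidability of finite satisfiability, and the finite model property are equivalent for these classes.
Since (i) allows all arities and (ii) needs only arity two, the theorem also settles every class given by a prefix and a downward closed family of admissible variable sets that contains all singletons.

\begin{example}\label{ex:intro}
Take the prefix $\forall x\exists y\forall z\exists w$.
Let $G_1$ have all edges except $xz$, and let $G_2$ have only the edges $xz$, $zw$, $wy$.
Then $[G_1]$ is decidable, whereas $[G_2]$ is undecidable although its graph is a path.

Now take the prefix $\forall x x' z z'\exists w w'$.
Let $G_3$ consist of the triangles $xx'w$ and $zz'w'$ and the edge $ww'$.
Then $[G_3]$ is decidable.
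Identifying $w$ with $w'$ gives a pattern $G_4$ whose class is undecidable.
Neither $[G_1]$ nor $[G_3]$ is contained in GBSR, GAF or Maslov's class $\overline{\mathrm K}$.
\end{example}

The paper has two main parts.
In Section~\ref{sec:tame} we define the tame fragment and prove its finite model property (Theorem~\ref{thm:fmp}).
One consequence is that the first condition in the algorithmic definition of GAF, at most one universal variable per atom, suffices for decidability on its own.
In Section~\ref{sec:undec} we prove that all remaining patterns give conservative reduction classes (Theorem~\ref{thm:undec}).
The proof of Lemma~\ref{lem:univ} is outlined in the main text and carried out in the appendix.

\section{Notation and preliminaries}\label{sec:prelim}

Structures $\cA,\cB$ have universes $A,B$.
In the usual evaluation game, Adam chooses the universal variables and Eve the existential ones.
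A recursive class of sentences is a \emph{conservative reduction class} if some computable map from all first-order sentences into it preserves and reflects both satisfiability and finite satisfiability.
We use two classical facts, see \cite[Sections~2.1 and~3.1]{BGG}.

\begin{lemma}\label{lem:classical}~
\begin{enumerate}[label=(\roman*)]
\item (Gurevich) A recursive class is a conservative reduction class if some computable map from all sentences into it preserves unsatisfiability and finite satisfiability.
\item (Kahr--Moore--Wang, Gurevich--Koryakov) The sentences $\forall x\exists y\forall z.\,\mu$ with quantifier-free $\mu$ whose atoms are binary and have the variable set $\{x,z\}$ or $\{y,z\}$ form a conservative reduction class.
\end{enumerate}
\end{lemma}

Fix a pattern $G$.
Its \emph{blocks} are the maximal runs of like quantifiers.
A variable \emph{precedes} another one if it lies in a strictly earlier block.
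A walk is \emph{alternating} if each of its edges joins a universal and an existential variable.
We often use that a walk contains a path with the same ends.

A variable is \emph{active} if it can be reached from some universal variable $s$ by a path, possibly of length zero, on which no variable precedes $s$.
An active existential variable exists if and only if there is a \emph{generating path}, that is, a path $u_0,\ldots,u_j,y$ in which all $u_i$ are universal, $y$ is existential, and $u_0$ precedes $y$.
The algorithmic definition of GBSR in \cite{Voigt17} forbids precisely such paths.
Hence $[G]\subseteq\text{GBSR}$ if and only if no existential variable is active.

A \emph{region} is a connected component $W$ of the graph that remains after deleting some number (possibly zero) of initial blocks.
Its \emph{head} $X$ is its intersection with the first block it meets.
We call $W$ universal or existential according to its head.
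The variables in $W\setminus X$ are \emph{inner}, and the components of $W\setminus X$ are the \emph{subregions} of $W$.
The set $O(W)$ of \emph{old} variables consists of the active variables outside $W$ that have a neighbor in $W$.
They precede $X$.
If $X$ contains an active variable, then all variables of $W$ are active, and we call $W$ \emph{active}.
Otherwise $W$ is existential and $O(W)=\emptyset$.

A \emph{$W$-formula} has the form $\forall X.\bigvee_i\chi_i$ if $W$ is universal and $\exists X.\bigwedge_i\chi_i$ if $W$ is existential.
Each $\chi_i$ is either a $W'$-formula for a subregion $W'$, or a literal whose variables are pairwise adjacent and include a member of $X$ but no inner variable.
The next lemma is the miniscoping argument of \cite{Voigt17}.

\begin{lemma}\label{lem:miniscope}
Every satisfiable $\varphi\in[G]$ is entailed by a finite satisfiable set of ground literals and $W$-formulas in which only active variables occur and each $W$ is active with $O(W)=\emptyset$.
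\end{lemma}
\begin{proof}
Put the matrix into negation normal form and move the blocks inwards, last block first, treating quantified subformulas as units.
For a universal block, pass to conjunctive normal form and distribute the block over the conjunction.
A literal or unit that mentions the block does so within the head of a single region, so the block splits over each disjunction according to these heads.
Existential blocks are dual.
We obtain a positive Boolean combination of ground literals and $W$-formulas for the components $W$ of $G$.

No region containing an inactive variable is active.
So inactive variables now lie outside the scope of all universal quantifiers and can be replaced by Skolem constants.
The maximal active regions have no old variables.
Finally, take the constituents that are true in some fixed model.
\end{proof}

If no existential variable is active, the resulting sentences are universal and thus have a finite model.
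This is Voigt's result for GBSR.
To prove Theorem~\ref{thm:main} it therefore remains to prove Theorems~\ref{thm:fmp} and~\ref{thm:undec}.

\section{The tame fragment}\label{sec:tame}

Let $W$ be a universal region with head $X$.
We define a graph $H_W$ on the vertex set $O(W)\cup X$.
A \emph{connection} is a path in $G$ between two distinct such vertices whose interior variables are inner and which is not a single edge between two old variables.
Two vertices are adjacent in $H_W$ if some connection joins them.
Two kinds of connections matter.
\begin{itemize}
\item A \emph{bar} is a connection consisting of a single edge between two universal variables.
\item A \emph{link} is an alternating connection. Its ends are called \emph{linked}.
\end{itemize}
A \emph{cluster} is a nonempty set $S$ of universal vertices of $H_W$ that is connected by links between its members.
An \emph{exit} of $S$ is a bar $xq$ with $x\in S$ and $q\notin S$.
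The \emph{side} of this exit is the component of $q$ in $H_W-S$.

\begin{definition}[Tame fragment]\label{def:tame}
A pattern is \emph{tame} if the following holds for every universal region $W$ and every cluster $S$ in $H_W$.
\begin{enumerate}[label=(T\arabic*)]
\item Distinct exits of $S$ have distinct sides.
\item At most one exit of $S$ has an old variable in its side. No exit has one if $S$ contains an old variable or a variable linked to an existential vertex.
\end{enumerate}
The \emph{tame fragment} is the union of the classes $[G]$ with $G$ tame.
\end{definition}

Intuitively, a sentence can force Adam to give all variables of a cluster the same value.
Two exits then let him inspect two consecutive edges of a structure, and a common side lets the sentence compose them.
In Example~\ref{ex:intro}, the cluster $\{x\}$ for the region $\{z,w\}$ of $G_2$ violates (T2), and the cluster $\{x,z\}$ of $G_4$ violates (T1).
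In $G_3$ the only linked pairs are $x,x'$ and $z,z'$, so no cluster has two exits, and there are no old variables.

\begin{proposition}\label{prop:incl}
A pattern is tame in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item No edge joins two universal variables.
\item Exactly one edge joins two universal variables, and both lie in the first universal block.
\item Every variable has at most one neighbor to its left in the prefix.
\end{enumerate}
\end{proposition}
\begin{proof}
In (a) there are no bars.
In (b) there is a single bar, and its region has no old variables.
In (c) the graph is a forest, every region has at most one old variable, and every connection is a single edge.
So $H_W$ is a tree and all clusters are singletons, which gives (T1) and (T2).
\end{proof}

Case (a) covers GAF and the monadic fragment.
Cases (a) and (b) cover the G\"odel class and the prenex sentences of $\overline{\mathrm K}$ with at most two special variables.
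Case (c) covers the prenex forms of two-variable sentences.

\begin{theorem}\label{thm:fmp}
The tame fragment has the finite model property. Hence its satisfiability problem is decidable.
\end{theorem}

For the proof, fix a tame pattern with variables $v_1,\ldots,v_n$ in prefix order, and a structure $\cA$ over a finite vocabulary with at least one constant.
We build a finite structure $\cB$ in Section~\ref{sec:random}.
In Section~\ref{sec:transfer} we show that $\cB$ inherits from $\cA$ all sentences of the kind described in Lemma~\ref{lem:miniscope}.

\subsection{A random construction of finite structures}\label{sec:random}

Put $M:=n(n+1)$ and give $v_i$ the \emph{time} $\tau(v_i):=iM$.
For $0\le t\le nM+1$ let $\rho(t):=M(nM+1-t)$.
For maps $h,h'$ from the same finite set into $A$, write $h\equiv_t h'$ if, read as tuples, they satisfy in $\cA$ the same formulas of quantifier rank at most $\rho(t)$.
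Later times give coarser relations.
There are finitely many classes, each defined by a formula of rank at most $\rho(t)$.
Consequently:
\begin{enumerate}[label=(E)]
\item If $h\equiv_t h'$ and $g$ extends $h$ by at most $M$ arguments, then $h'$ has an extension $g'\equiv_{t+1}g$.
\end{enumerate}

Let $N$ be a large integer.
A \emph{node} is a nonempty sequence $(y_1,j_1)\ldots(y_k,j_k)$, where the $y_i$ are existential variables with increasing times and $1\le j_i\le N$.
Its time is $\tau(y_k)$.
The universe $B$ consists of the nodes and the constant symbols.
For a node $b$, let $\dn b$ be the set of its nonempty prefixes.
For a constant or the empty sequence, let $\dn b:=\emptyset$.
A \emph{fork} is a set $U=\dn b\cup\dn b'$ with $b,b'\in B$.
Its time $\tau(U)$ is the largest time of its nodes, with $\tau(\emptyset):=0$.
Every prefix-closed subset of a fork is a fork.
Maps from nodes into $A$ are tacitly extended by $c\mapsto c^\cA$ for constants $c$.

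A \emph{labeling} assigns to each fork $U$ a map $\lambda_U:U\to A$ such that
\[ \lambda_U|_{U'}\equiv_{\tau(U')}\lambda_{U'}\qquad\text{for all forks }U'\subseteq U. \]
We consider structures $\cB$ on $B$ in which constants denote themselves and every atom whose nodes lie in a fork $U$ has the truth value of its image under $\lambda_U$.
This value does not depend on the choice of $U$.
A map $h:U\to A$ is \emph{$t$-faithful} if
\[ h|_{U'}\equiv_{\max(t,\tau(U'))}\lambda_{U'}\qquad\text{for all forks }U'\subseteq U. \]
Such a map preserves the truth values of atoms, and it is $t'$-faithful for all $t'\ge t$.
Every $\lambda_U$ is $0$-faithful.

\begin{lemma}\label{lem:extend}
Let $U_0\subseteq U$ be forks and let $h:U_0\to A$ be $t$-faithful, where $t<nM$.
Suppose that $\tau(U_0)\le t$, or that every node of $U\setminus U_0$ has time greater than $\tau(U_0)$.
Then $h$ extends to a $(t+1)$-faithful map on $U$.
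\end{lemma}
\begin{proof}
Let $s:=\max(t,\tau(U_0))$.
Then $h\equiv_s\lambda_U|_{U_0}$, so (E) gives an extension $g\equiv_{s+1}\lambda_U$ of $h$.
Every fork $U'\subseteq U$ not contained in $U_0$ satisfies $\max(t+1,\tau(U'))\ge s+1$.
\end{proof}

The next lemma supplies Eve's moves.

\begin{lemma}\label{lem:witness}
For large $N$ there are a labeling and a structure $\cB$ as above with the following property.
Let $y$ be an existential variable and $t:=\tau(y)$.
Let $T\subseteq T'$ be prefix-closed sets of at most $n^2$ nodes, and let $p$ be the empty sequence or a node of $T$ with time less than $t$.
Let $h:T\to A$ be $(t-1)$-faithful on $\dn p\cup\dn d$ for every $d\in T$, and let $a\in A$.
Then there is a node $c=p\,(y,j)\notin T'$ such that $h^+:=h[c\mapsto a]$
\begin{itemize}
\item is $t$-faithful on every fork $U$ with $c\in U\subseteq T\cup\{c\}$, and
\item preserves the truth value of every atom that contains $c$ and has all its nodes in $T\cup\{c\}$.
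\end{itemize}
\end{lemma}
\begin{proof}
We label the forks in order of size, starting with the empty map for $\emptyset$.
Call $g:U\to A$ \emph{admissible} if $g|_{U'}\equiv_{\tau(U')}\lambda_{U'}$ for all forks $U'\subsetneq U$.

Admissible maps exist.
Let $c\in U$ have maximal time.
If $U=\dn c$, extend $\lambda_{U-c}$ arbitrarily.
Otherwise $U$ has a second maximal node $d$, and $U_0:=U\setminus\{c,d\}$ has time less than $\tau(c)$.
The restrictions of $\lambda_{U-c}$ and $\lambda_{U-d}$ to $U_0$ are $\equiv_{\tau(U_0)}$-equivalent.
By (E) we can extend $\lambda_{U-c}$ to a map $g$ on $U$ with $g|_{U-d}\equiv_{\tau(c)}\lambda_{U-d}$.
A proper subfork either omits $c$, or omits $d$ and has time $\tau(c)$.
So $g$ is admissible.

Among the $\equiv_{\tau(U)}$-classes containing an admissible map, choose one uniformly at random, and let $\lambda_U$ be an admissible member.
Which maps are admissible depends only on the classes chosen for the proper subforks.
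Every atom whose nodes lie in no fork is decided by a fair coin.
All these choices use independent sources of randomness.

Fix $y,T,T',p$ and an $\equiv_t$-class of pairs $(h,a)$.
The number of such requests is polynomial in $N$.
Condition on the classes chosen for the forks inside $T$, and suppose that some pair $(h,a)$ in the fixed class meets the hypothesis.
Say that a candidate $c$ \emph{succeeds} if $\lambda_U\equiv_{\tau(U)}h^+|_U$ for all forks with $c\in U\subseteq T\cup\{c\}$, and all coins for atoms over $T\cup\{c\}$ that contain $c$ agree with $h^+$.
Success gives the conclusion for every pair in the class that meets the hypothesis.
The events for different candidates are conditionally independent.

We claim that the class of $h^+|_U$ is available for $U$ if the desired classes were chosen for its proper subforks containing $c$.
Let $U_0$ consist of the nodes of $U$ with time less than $t$.
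As $h$ is $(t-1)$-faithful on $U-c$, we have $h|_{U_0}\equiv_{t-1}\lambda_{U_0}$.
By (E), $\lambda_{U_0}$ extends to some $g\equiv_t h^+|_U$.
The admissibility condition holds for subforks of $U_0$ because $g$ extends $\lambda_{U_0}$.
It holds for the other subforks of $U-c$ because they have time at least $t$ and $h$ is faithful.
It holds for the proper subforks containing $c$ by assumption.
This proves the claim.

Hence each candidate succeeds with probability at least some $\delta>0$ that does not depend on $N$.
A request fails with probability at most $(1-\delta)^{N-n^2}$, and the union bound finishes the proof.
\end{proof}

From now on we fix such a labeling and structure $\cB$.

\subsection{Transferring tame sentences to the finite structure}\label{sec:transfer}

A position of the game on $\cB$ will be represented in $\cA$ one branch at a time.
The same node may have different representatives for different variables, as long as the remaining variables cannot detect this.

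Let $O$ and $W$ be disjoint sets of variables.
Two distinct variables outside $W$ are \emph{linked through $W$} if they are joined by an alternating path with nonempty interior contained in $W$.

\begin{definition}
Let $\beta:O\to B$.
A \emph{$t$-simulation of $\beta$ for $W$} is a family of $t$-faithful maps $h_v:\dn\beta(v)\to A$, $v\in O$, such that the following holds for all $u,v\in O$.
\begin{enumerate}[label=(S\arabic*)]
\item If $u$ is existential, or $u$ and $v$ are linked through $W$, then $h_u$ and $h_v$ agree on common nodes.
\item If $u$ is existential, and $v$ is existential or linked to $u$ through $W$, then $h_u\cup h_v$ is $t$-faithful.
\item If $u$ is existential, then $\beta(u)$ is a node of time at most $t$. If $v$ is also existential and is linked to $u$ through $W$, then one of $\beta(u),\beta(v)$ is a prefix of the other.
\end{enumerate}
The simulation \emph{induces} the assignment $\alpha(v):=h_v(\beta(v))$.
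\end{definition}

For a region $W$ with first variable $v_i$, put $t_W:=(i-1)M$.
An active region $W$ has the \emph{transfer property} if
\[ \cA,\alpha\models\chi\quad\text{implies}\quad\cB,\beta\models\chi \]
whenever $\chi$ is a $W$-formula in active variables and $\alpha$ is induced by a $t_W$-simulation of $\beta:O(W)\to B$ for $W$.

\begin{lemma}\label{lem:exist}
An active existential region has the transfer property if all its subregions have it.
\end{lemma}
\begin{proof}
Choose witnesses in $\cA$ for the head of the region $W$.
We add the head variables to the simulation in prefix order.
Let $y$ be the next one and $a$ its witness.
Let $O'$ be the set of variables assigned so far and $W':=W\setminus O'$.
We have a $(\tau(y)-1)$-simulation for $W'$.

The existential variables of $O'$ that are linked to $y$ through $W'-y$ are pairwise linked through $W'$.
By (S3) their nodes form a chain.
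Let $p=\beta(y^*)$ be the longest of them, or the empty sequence if there are none.
Let $R\subseteq O'$ consist of all existential variables and of those universal variables that are adjacent to $y$ or linked to $y$ through $W'-y$.
The universal members of $R$ are linked through $W'$ to one another and to $y^*$, if $y^*$ exists.
By (S1), $h:=\bigcup_{v\in R}h_v$ is therefore a map.
Let $T$ be its domain.
By (S2), $h$ is $(\tau(y)-1)$-faithful on $\dn p\cup\dn d$ for all $d\in T$.

Apply Lemma~\ref{lem:witness} with $T':=\bigcup_{v\in O'}\dn\beta(v)$, and put $\beta(y):=c$ and $h_y:=h^+|_{\dn c}$.
This gives a $\tau(y)$-simulation for $W'-y$.
Indeed, (S1) holds because $c\notin T'$ and $h_y$ agrees with $h_{y^*}$ on $\dn p$, (S2) holds by the lemma, and (S3) holds by the choice of $p$.
A literal whose last variable is $y$ has its other variables in $R$, so it keeps its truth value.

When the head is exhausted, all literal conjuncts are true in $\cB$.
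For each subregion $W''$, the family restricts to a $t_{W''}$-simulation on $O(W'')$ for $W''$.
So the other conjuncts are true as well.
\end{proof}

\begin{lemma}\label{lem:univ}
A universal region has the transfer property if all its subregions have it.
\end{lemma}
\begin{proof}[Proof sketch]
We must turn a counterexample in $\cB$ into one in $\cA$.
Along a bar, the labeling provides representatives for both ends at once.
Two bars may compete for the representative of one node, but then they are exits of one cluster.
By tameness, all but at most one of the competitors lead to sides without old variables.
Each such side is treated by induction and replaced by a condition of low quantifier rank, which every sufficiently faithful representative satisfies.
The remaining demands do not compete, and Lemma~\ref{lem:extend} meets them one after another.
The full proof is in the appendix.
\end{proof}

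\begin{proof}[Proof of Theorem~\ref{thm:fmp}]
Given a satisfiable $\varphi\in[G]$, let $\cA$ be a model of the set provided by Lemma~\ref{lem:miniscope}.
The structures $\cA$ and $\cB$ satisfy the same ground literals.
By Lemmas~\ref{lem:exist} and~\ref{lem:univ}, all active regions have the transfer property, and the empty family is a simulation when $O(W)=\emptyset$.
Thus $\cB\models\varphi$.
Decidability follows by searching in parallel for a finite model and for a refutation.
\end{proof}

\section{The undecidable patterns}\label{sec:undec}

Throughout this section, $G$ is a pattern that is not tame and has a generating path.

\begin{theorem}\label{thm:undec}
The sentences of $[G]$ with only unary and binary predicates and at most two constants form a conservative reduction class.
\end{theorem}

The obstacle is that the paths witnessing the failure of tameness may be long and arbitrarily quantified.
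Without equality we cannot force their variables to take the same value.
We instead build sets $N_0,N_1,\ldots$ that play the role of the natural numbers.
Once a predicate $E$ is known to recognize $N_k$, membership in $N_k$ can be passed along any path.
This in turn shows that $E$ recognizes $N_{k+1}$.
The idea of certifying numbers one at a time is borrowed from Goldfarb's proof for the G\"odel class with equality \cite{Goldfarb84}.

\subsection{Extracting an obstruction}

\begin{lemma}\label{lem:knot}
There are a universal region $W$ with head $X$, a bar $xq$, and
\begin{itemize}
\item an alternating walk $\Lambda$ in $O(W)\cup W$, possibly of length zero, from $x$ to a universal variable $x'$, all of whose existential variables are inner, and
\item a rooted forest $T$ in $G$ whose non-root vertices lie in $W$ and which contains a vertex $p$ and a neighbor $r$ of $q$,
\end{itemize}
such that $q$ lies neither on $\Lambda$ nor in $T$, only inner variables are common to $\Lambda$ and $T$, and one of the following holds.
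\begin{enumerate}[label=(K\arabic*)]
\item $q\in X$, the only old variable on $\Lambda$ is $x'$, and $T$ is a path from the old root $p$ to $r$.
\item $q\in X$, no variable on $\Lambda$ is old, all roots of $T$ are old, and $p$ is adjacent to $x'$. Moreover, $p$ is an existential root or lies in $X$.
\item $p\in X$ is the only root of $T$ and is adjacent to $x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be a region in which tameness fails, and let $H:=H_W$.
In each case $\Lambda$ is obtained by following links from a cluster $S$, and $T$ by expanding paths of $H-S$ into paths of $G$ and deleting the end $q$.
This ensures the disjointness conditions.
Call an exit \emph{bad} if both its cluster and its side contain old variables.

Suppose that $S$ has a bad exit $xq$.
If $q$ is old, then $x\in X$ and $qx$ is a bad exit of $\{q\}$.
So we may assume $q\in X$.
Follow links within $S$ from $x$ to the first old variable $x'$, and a path in $H-S$ from $q$ to the first old variable $p$.
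This gives (K1).
From now on assume that no exit is bad.

Suppose that a member of $S$ is linked to an existential vertex $p$, and that the side of an exit $xq$ of $S$ contains an old variable.
Then $S\subseteq X$.
Also $q\in X$, since otherwise $qx$ would be a bad exit of $\{q\}$.
Let $\Lambda$ follow links from $x$ through $S$ towards $p$ and stop just before $p$.
Let $T$ come from a path in $H-S$ from $q$ to the first old variable, rooted there, and add $p$ as a root.
This gives (K2).

In the remaining case, some cluster $S$ has distinct exits $xq$ and $x'p$ whose sides coincide or both contain old variables.
If $p=q$, we use instead the cluster $\{q\}$, whose exits $qx$ and $qx'$ have the same side.
So assume $p\ne q$, and let $\Lambda$ follow links within $S$ from $x$ to $x'$.

Suppose that some path in $H-S$ without old interior vertices joins $p$ and $q$.
They are not both old, for otherwise $qx$ would be a bad exit of $\{q\}$.
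By symmetry $p\in X$, and we obtain (K3).
If there is no such path, then each of $p,q$ reaches an old variable in $H-S$ by a path, possibly of length zero, that avoids the other.
Since no exit of $S$, $\{p\}$ or $\{q\}$ is bad, we have $S\cup\{p,q\}\subseteq X$.
Cut both paths at their first old variable, expand them, delete $q$, and take a spanning forest rooted at the old ends.
This gives (K2).
\end{proof}

We fix these objects.
The case (K1) in which $p$ is existential and $x'$ precedes $p$ is called \emph{exceptional}.
In that case, let $T'$ be the path $q,r,\ldots,p$, rooted at $q$.
All other cases are \emph{regular}.

One situation reduces directly to a classical result.
Suppose that we are in the exceptional case and $W$ has no existential variable.
Then $x=x'$, and $T'$ has the form $q=q_0,\ldots,q_j,p$ with universal $q_i\in W$.
Given $\forall x\exists p\forall q.\,\mu$ as in Lemma~\ref{lem:classical}(ii), obtain $\mu'$ by replacing $q$ with $q_j$ in all atoms that contain $p$.
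Take the matrix $E(q,q)\wedge\bigl(\bigwedge_i E(q_{i-1},q_i)\to\mu'\bigr)$ with a fresh predicate $E$.
The resulting sentence of $[G]$ entails the given one, since Adam may choose all $q_i$ equal.
Conversely, it holds in any model of the given sentence if $E$ is interpreted as equality.
This proves Theorem~\ref{thm:undec} in this situation, which we exclude from now on.

\subsection{Encoding computations}

Given a first-order sentence $\psi$, consider a Turing machine that searches for a finite model and for a refutation of $\psi$.
It accepts, on its initial tape cell, if it finds a model, and it rejects if it finds a refutation.
The usual simulation by a cellular automaton, with configurations written along antidiagonals, effectively yields a finite set $\Gamma$ with distinct elements $\#,\acc,\rej$ and a map $f:\Gamma^2\to\Gamma$ with the following property.
Define
\[ g(i,j):=f\bigl(g(i-1,j),\,g(i,j-1)\bigr)\quad(i,j\ge0),\qquad g(-1,j):=g(i,-1):=\#. \]
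If $\psi$ is unsatisfiable, then $\rej$ occurs in $g$ and $\acc$ does not.
If $\psi$ has a finite model, then $\rej$ does not occur and $g(m,m)=\acc$ for some $m$.

We construct a sentence $\varphi\in[G]$.
It uses constants $c_0,c_1$, unary predicates $Z,K$, and binary predicates $E$, $\Suc$, and $P_\gamma,L_\gamma,D_\gamma$ for $\gamma\in\Gamma$.
The last three families describe a cell of $g$ and its left and lower neighbors.

\paragraph{The source.}
In the regular cases we choose a universal variable $s$ and a tree $T_0$ in $G$ with root $s$ that contains all roots of $T$ and no variable preceding $s$.
In (K3), and in (K1) with universal $p$, let $T_0$ consist of $s:=p$ alone.
Otherwise take a path witnessing that an earliest root of $T$ is active, and connect the other roots to it through $W$.
In the exceptional case let $s:=x'$.
The \emph{switch} $\Sigma$ is the atom $K(s)$ in the regular cases and $Z(s)$ in the exceptional case.

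We also fix a generating path $u_0,\ldots,u_j,y$.
In the exceptional case we take it inside $W$, starting in $X$.
If $s$ lies on the path and precedes $y$, we shorten the path so that $s=u_0$.

\paragraph{Flags.}
A \emph{flag} in an existential block is an atom formed from a fresh unary predicate and a variable of that block.
It lets Eve announce one bit.
We define four formulas.
\begin{itemize}
\item $R_0$ is $\top$ in the exceptional case or if $T_0$ is a single vertex. Otherwise it is a flag in the first existential block that precedes no root of $T$.
\item $R_1$ is a flag in the block directly after that of $X$ if (K2) holds and this block exists. Otherwise it is $\top$.
\item $F$ is $\Suc(p,x')$ in (K2) and (K3), and $\top$ in the exceptional case. In the regular case (K1) it is a flag in the block directly before that of $X$.
\item $C$ is a flag in the block directly after that of $X$. If there is no such block, then $x=x'$, and we put $C:=F$.
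\end{itemize}

\paragraph{Auxiliary formulas.}
Let $Y$ be a rooted forest in $G$, with edges directed away from the roots.
An edge $(v,v')$ \emph{holds} if $E(v,v')$ is true.
The formula $\All(Y)$ says that all edges hold.
The formula $\Foul(Y)$ says that, on some path starting at a root, the first edge that fails ends in a universal variable.
Let $\Test$ be the disjunction of $\neg\bigl(\Suc(w,u)\leftrightarrow\Suc(w,u')\bigr)$ over all consecutive $u,w,u'$ on $\Lambda$ with $w$ existential.
Finally, let $\theta(r,x,q)$ be
\begin{align*}
&\bigl(\Suc(q,x)\leftrightarrow E(r,q)\bigr)\wedge\bigl(E(x,q)\leftrightarrow\Suc(r,q)\bigr)\\
&\quad\wedge\Bigl(Z(x)\vee\bigwedge_{\gamma}\bigl((P_\gamma(r,q)\to L_\gamma(x,q))\wedge(P_\gamma(q,r)\to D_\gamma(q,x))\bigr)\Bigr).
\end{align*}

\paragraph{The matrix.}
The first conjuncts of the matrix are
\begin{align}
&Z(c_0)\wedge\neg K(c_0)\wedge Z(c_1)\wedge K(c_1)\wedge\neg P_\rej(x,q),\label{m:const}\\
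&Z(x)\to(E(x,q)\leftrightarrow Z(q))\wedge L_\#(x,q)\wedge D_\#(q,x),\label{m:zero}\\
&L_\gamma(x,q)\wedge D_\delta(x,q)\to P_{f(\gamma,\delta)}(x,q)&&(\gamma,\delta\in\Gamma),\label{m:rule}\\
&Z(x)\wedge\Suc(q,x)\to\neg P_\gamma(q,q)&&(\gamma\ne\acc),\label{m:wrap}\\
&\Sigma\wedge\textstyle\bigwedge_iE(u_{i-1},u_i)\to\Suc(u_j,y)\wedge\neg K(y),\label{m:succ}\\
&\neg\Sigma\wedge\textstyle\bigwedge_iE(u_{i-1},u_i)\to E(u_j,y)\wedge K(y).\label{m:twin}
\end{align}
The premise $\Sigma$ is omitted from \eqref{m:succ} if $y$ precedes $s$, and \eqref{m:twin} is included only if $s=u_0$.
The last conjunct says that $\neg\Sigma$ implies the following three formulas:
\begin{align}
&\begin{cases}
\Foul(T_0)\vee(\All(T_0)\wedge R_0)&\text{in the regular cases,}\\
C\wedge\Suc(q,x)\to\Foul(T')\vee\All(T')&\text{in the exceptional case,}
\end{cases}\label{m:roots}\\
&R_0\to\Foul(T)\vee\Bigl(\All(T)\wedge R_1\wedge\bigl(\Suc(q,x)\wedge E(r,q)\to C\bigr)\wedge(C\to\theta)\Bigr),\label{m:main}\\
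&R_1\to\Test\vee(C\leftrightarrow F).\label{m:link}
\end{align}
Distinct variables of an atom are always adjacent, so $\varphi\in[G]$.

\begin{lemma}\label{lem:complete}
If $\psi$ has a finite model, then so does $\varphi$.
\end{lemma}
\begin{proof}
Let $g(m,m)=\acc$.
An element consists of a \emph{number} in $\{0,\ldots,m\}$ and independent bits for $K$ and the flags.
Interpret $Z$, $E$ and $\Suc$ as zero, equality and successor modulo $m+1$ on the numbers.
On numbers $i,j$, let $P_\gamma$, $L_\gamma$ and $D_\gamma$ express that $g(i,j)$, $g(i-1,j)$ and $g(i,j-1)$, respectively, equals $\gamma$.
Then \eqref{m:const}--\eqref{m:wrap} hold for suitable $c_0,c_1$.
Moreover, $\theta$ holds whenever the number of $x$ is the successor of that of $r$.

If $y$ precedes $s$ or $\Sigma$ holds, Eve gives $y$ the successor of the number of $u_0$ and makes $K(y)$ false.
This satisfies \eqref{m:succ}.

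Suppose that $\Sigma$ is false.
Let $k$ be the number of $s$ in the regular cases and its predecessor in the exceptional case.
Eve gives the number $k$ to every existential variable after $s$ and makes $K$ true there.
This satisfies \eqref{m:twin}.
All flags and all existential variables in \eqref{m:roots}--\eqref{m:link} come after $s$.
Those of $R_0,R_1,F,C$ that are flags she sets according to the following statements, which she can evaluate at the required moment:
\begin{center}
\begin{tabular}{ll}
$R_0$: all roots of $T$ have number $k$,&$R_1$: $p$ has number $k$,\\
$F$: $x'$ has number $k+1$,&$C$: $x$ has number $k+1$.
\end{tabular}
\end{center}
If the roots and existential variables of a forest $Y$ have number $k$, then $\Foul(Y)$ holds or all its variables have number $k$.
This gives \eqref{m:roots}.
If $R_0$ holds and $\Foul(T)$ does not, then $p$ and $r$ have number $k$.
So $R_1$ holds and $C$ has its stated meaning, which gives \eqref{m:main}.

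Formula \eqref{m:link} is trivial if $C=F$.
Otherwise $R_1$ implies that $F$ has its stated meaning.
If $\Test$ is false, then either all or none of the universal variables on $\Lambda$ have number $k+1$.
Hence $C\leftrightarrow F$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\psi$ is unsatisfiable, then so is $\varphi$.
\end{lemma}
\begin{proof}
Suppose $\cA\models\varphi$ and fix a winning strategy for Eve.
Let $N_0:=Z^\cA$, and let $N_{k+1}$ be the set of all $a$ with $\Suc(b,a)$ for some $b\in N_k$.
We prove by induction on $k$:
\begin{enumerate}[label=(\alph*)]
\item for $b\in N_k$ and $z\in A$, $E(b,z)$ holds if and only if $z\in N_k$;
\item $N_k$ contains an element outside $K^\cA$;
\item $P_{g(i,j)}$ holds on $N_i\times N_j$ for all $i,j\le k$.
\end{enumerate}
Since $\rej$ occurs in $g$, (b) and (c) contradict \eqref{m:const}.
For $k=0$ the three statements follow from \eqref{m:const}--\eqref{m:rule}.

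Assume them up to $k$ and pick $b\in N_k\setminus K^\cA$.
By (c) and \eqref{m:wrap}, $N_{k+1}$ is disjoint from $Z^\cA$.
From (a) we get the following, by induction along the paths of a forest $Y$.
\begin{enumerate}[label=($\dagger$)]
\item If the roots and universal variables of $Y$ take values in $N_k$, then $\Foul(Y)$ is false. If $\All(Y)$ holds in addition, then all variables of $Y$ take values in $N_k$.
\end{enumerate}

\noindent\underline{Claim:} For all $a\in N_{k+1}$ and $z\in A$ there is some $b'\in N_k$ with $\cA\models\theta(b',a,z)$.

\smallskip\noindent\underline{Proof:}
Up to and including the block of $X$, Adam plays $z$ for $q$, $a$ for the variables on $\Lambda$, and $b$ for all his other variables.
This makes $\Sigma$ false.
After Eve's reply, all flags are fixed.
We consider two continuations, in which Adam always plays $a$, or always plays $b$.
In the $a$-continuation $\Test$ is false.

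We first show that $R_0$ holds and that the roots of $T$ take values in $N_k$.
In a regular case this is clear if $T_0$ is a single vertex.
If it is not, Adam has played only $b$ before the block of $R_0$, and he could go on doing so.
Then \eqref{m:roots} and ($\dagger$) give the assertion.
In the exceptional case, $R_0$, $R_1$ and $F$ are $\top$, so the $a$-continuation and \eqref{m:link} show that $C$ holds.
The value of $p$ is chosen before $q$, so to determine it we may take for $z$ an element of $N_k$ with $\Suc(z,a)$.
Then the $b$-continuation, \eqref{m:roots} and ($\dagger$) show that this value lies in $N_k$.

Now apply \eqref{m:main} and ($\dagger$) to the $b$-continuation.
The variable $r$ takes a value $b'\in N_k$, the formula $R_1$ holds, and so do
\[ \Suc(z,a)\wedge E(b',z)\to C\qquad\text{and}\qquad C\to\theta(b',a,z). \]
By \eqref{m:link}, $C$ has the truth value that $F$ has in the $a$-continuation.
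That value does not depend on $z$.
Indeed, $F$ is $\top$, or a flag set before $q$ is chosen, or $\Suc(e,a)$, where the value $e$ of $p$ equals $b$ or is chosen before $q$.
For $z\in N_k$ with $\Suc(z,a)$, the first implication and (a) show that $C$ is true.
Hence $C$ is true for every $z$, and the second implication proves the claim.\hfill$\Diamond$

\smallskip
By the first conjunct of $\theta$ and (a), for $a\in N_{k+1}$ we have $\Suc(z,a)$ if and only if $z\in N_k$.
So for $b'\in N_k$ we have $\Suc(b',z)$ if and only if $z\in N_{k+1}$.
The second conjunct of $\theta$ now gives (a) for $k+1$.
Statement (c) follows by induction on $i+j$ from \eqref{m:zero}, \eqref{m:rule} and the last conjunct of $\theta$, using the claim at all stages up to $k$.

For (b), suppose first that $s=u_0$.
Then \eqref{m:twin}, with $b$ for all $u_i$, yields an element of $N_k\cap K^\cA$.
Using this element for all $u_i$ in \eqref{m:succ} gives (b) for $k+1$.
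If $s\ne u_0$, use $b$ for all $u_i$ in \eqref{m:succ}.
If the premise $\Sigma$ is present, then $s$ is not on the generating path, and Adam can play $c_1$ for $s$.
\end{proof}

Theorem~\ref{thm:undec} follows from Lemmas~\ref{lem:complete}, \ref{lem:sound} and~\ref{lem:classical}(i).
This also completes the proof of Theorem~\ref{thm:main}.

\section{Related and future work}

Classes specified by a prefix and by the forms of atoms are a main subject of the monographs of Dreben and Goldfarb \cite{DG} and Lewis \cite{Lewis}.
An early example is the analysis of the prefix $\forall\exists\forall$ by Dreben, Kahr and Wang \cite{DKW}.
That line of work also takes the order of arguments into account, and it treats particular prefixes and families of atoms.
We know of no earlier classification of the equality-free co-occurrence classes for all prefixes.
Our patterns are the prefixed graphs that Chen and Dalmau \cite{CD} used to classify a model checking problem.

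The closest positive results are Voigt's fragments \cite{Voigt17,Voigt19} and Maslov's class $\overline{\mathrm K}$.
The finite model property of the latter is due to Fiuk, Kiero\'nski and Michielini \cite{FKM}, and Fiuk \cite{Fiuk} has simplified and extended their proof.
In $\overline{\mathrm K}$, an atom with several variables whose last variable is universal must consist of one fixed set of leading universal variables, the special ones.
Tame sentences are not restricted in this way.
On the other hand, $\overline{\mathrm K}$ with three or more special variables admits a variable set without admitting its subsets, so it lies outside our classification.

Random models were introduced for the G\"odel class by Gurevich and Shelah \cite{GS} and used for Skolem classes by Goldfarb \cite{Goldfarb93}.
Section~\ref{sec:random} builds on their method, and combining it with a game is an idea found in \cite{FKM}.
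Our types of decreasing rank are relatives of Voigt's fingerprints.
The forest of nodes, and the separate representation of unlinked variables, are what allows us to handle all tame patterns.

The absence of equality is essential.
With equality, each universal variable can be copied into an existential one, so already the sentences of Proposition~\ref{prop:incl}(a) express all of first-order logic.
We have not determined the complexity of the tame fragment, for which our construction gives only non-elementary bounds.
Nor have we removed the two constants from Theorem~\ref{thm:undec}.
A classification for families of variable sets that are not downward closed is a further natural goal.

\appendix
\section{Appendix}
\subsection*{Proof of Lemma~\ref{lem:univ}}

Let $W$ be a universal region with head $X$ whose subregions have the transfer property.
Put $O:=O(W)$ and $H:=H_W$.
Consider a $W$-formula $\forall X.\bigvee_i\chi_i$, an assignment $\beta:O\cup X\to B$ that falsifies every $\chi_i$ in $\cB$, and a $t_W$-simulation of $\beta|_O$ for $W$.
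We must extend the induced assignment to $X$ so that every $\chi_i$ is false in $\cA$.

\paragraph{Disjuncts.}
The \emph{support} of a literal is its set of variables, and the support of a $W'$-formula is $O(W')$.
The support of each disjunct is a clique of $H$.

A literal with two distinct universal variables is called a \emph{bar literal}.
It has no third variable.
To see this, suppose that it contains distinct variables $z,q,r$ with $z\in X$ and $q$ universal.
Then $q$ and $r$ are adjacent in $H$ or both old.
If $r$ is universal, the exits $zq$ and $zr$ of $\{z\}$ violate (T1) or (T2).
If $r$ is existential, then it is old and linked to $z$, and the exit $zq$ violates (T2).

\paragraph{Cells.}
Let $Q\subseteq O\cup X$.
For a node $b$ put $Q_b:=\{v\in Q\mid b\in\dn\beta(v)\}$.
If $Q_b$ contains an existential variable, then $(b,Q_b)$ is an \emph{existential cell} of $Q$.
Otherwise each maximal cluster $S\subseteq Q_b$ gives a \emph{universal cell} $(b,S)$ of $Q$.
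We say that a cell contains the variables in its second component.

The \emph{depth} of $(b,S)$ is the length of $b$.
If this exceeds one, the \emph{parent} of $(b,S)$ is the unique cell $(b^-,S')$ with $S'\supseteq S$, where $b^-$ is $b$ without its last entry.
The cells form a forest in which parents of existential cells are existential.
The cells containing $v$ form a chain $K_v$, with one cell for each node of $\dn\beta(v)$.
In particular, the variable sets of two cells are nested or disjoint.

A \emph{valuation} $h$ assigns elements of $A$ to a set of cells closed under parents.
Reading it along chains gives maps $h_\kappa:\dn b\to A$ for cells $\kappa=(b,S)$ and $h_v:\dn\beta(v)\to A$ for variables $v$.
It thus induces an assignment.

An existential variable $y\in Q$ is \emph{tied} to $\kappa$ if $\kappa$ is existential or contains a variable linked to $y$.
It is then also tied to the parent of $\kappa$.
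Each node of $\dn\beta(y)$ carries only one cell, so $h_\kappa\cup h_y$ is a map.
We call $\kappa$ \emph{$t$-good} if $h_\kappa$ is $t$-faithful and so is $h_\kappa\cup h_y$ for every $y$ tied to $\kappa$.

\medskip\noindent\underline{Claim I:}
If all cells of $Q$ are $(t_W+M)$-good, then the induced assignment falsifies in $\cA$ every disjunct with support in $Q$ that is not a bar literal.

\smallskip\noindent\underline{Proof:}
Such a literal contains one variable $z\in X$ and otherwise only existential neighbors of $z$.
These are pairwise linked through $W$, so their nodes form a chain by (S3).
Hence the literal is evaluated through a single faithful map and keeps its truth value.
For a $W'$-formula, the family $(h_v)_{v\in O(W')}$ is a $t_{W'}$-simulation for $W'$.
Here (S1) holds by the definition of cells, (S2) holds by goodness, and (S3) is inherited.
As the formula is false in $\cB$, the transfer property of $W'$ shows that it is false in $\cA$.\hfill$\Diamond$

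\medskip
Let $P\subseteq Q$, and let $xq$ with $q\in Q$ be an exit of the cluster of a universal cell $(b,S)$ of $Q$.
We call it a \emph{rooted} exit of the cell if the component of $q$ in $H[Q]-S$ meets $P$.
Otherwise we call both the exit and this component \emph{pendant}.
Note that (T1) remains true for components of $H[Q]-S$.

\medskip\noindent\underline{Claim II:}
Let $\emptyset\ne P\subseteq Q\subseteq O\cup X$, where $H[Q]$ is connected and $Q\setminus P\subseteq X$.
Let $t\ge t_W$ satisfy $t+n(|Q\setminus P|+1)\le t_W+M$.
Assume:
\begin{enumerate}[label=($\ast$)]
\item Every universal cell of $Q$ has at most one rooted exit not contained in $P$. It has none if it meets $P$ or some existential variable is tied to it.
\end{enumerate}
Let $h$ be a valuation of the cells meeting $P$ under which these cells are $t$-good.
Then the assignment induced on $P$ extends to $Q$ so that every disjunct with support in $Q$ is false in $\cA$, except possibly bar literals with support in $P$.

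\medskip
We first show that Claim II, with $Q=O\cup X$ and $t=t_W$, implies the lemma.
If $O=\emptyset$, take $P=\{v\}$ for some $v\in X$ and $h_v:=\lambda_{\dn\beta(v)}$.
Then ($\ast$) follows from (T1).

If $O\ne\emptyset$, take $P=O$.
Then ($\ast$) follows from (T2).
Give a cell $(b,S)$ that contains an old variable $v$ the value $h_v(b)$ from the simulation.
This is well defined by (S1).
For a universal cell, use that consecutive old variables along a path of links in $S$ are linked through $W$.
In the same way, an existential variable tied to such a universal cell is linked through $W$ to one of its old members.
So the cells are $t_W$-good by (S2).
In both cases no bar is contained in $P$.

\medskip\noindent\underline{Proof of Claim II:}
We use induction on $|Q\setminus P|$.

\paragraph{Step 1: pendant sets.}
We show that distinct inclusion-maximal pendant sets are disjoint and non-adjacent.
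Let $D_1,D_2$ be pendant sets, arising from clusters $S_1,S_2$, such that $D_1\cup D_2$ is connected.
If $S_1\cap D_2=\emptyset$, then $D_2\subseteq D_1$.
If $S_2\cap D_1=\emptyset$, then $D_1\subseteq D_2$.
Otherwise $S_1$ and $S_2$ are not nested, so they are disjoint.
Since they are connected, $S_1\subseteq D_2$ and $S_2\subseteq D_1$.
Then $D_1\cup D_2$ is closed under neighbors and equals $Q$, which contradicts $P\ne\emptyset$.

Let the \emph{core} be $Q$ minus all pendant sets.
It contains $P$ and the outside neighbors in $H[Q]$ of every maximal pendant set $D$.
By (T1), exactly one bar $xq$ in $Q$ has $x\notin D$ and $q\in D$.
We call it the \emph{bar of $D$}.
Let $\kappa_D$ be the deepest cell of $K_x$ for which it is a pendant exit.
Deeper cells have smaller clusters and hence larger components.
So by maximality, the pendant set arising from $\kappa_D$ is $D$ itself.

\paragraph{Step 2: replacing a pendant set by a condition on one chain.}
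Fix a maximal pendant set $D$ with bar $xq$, and let $\kappa_D=(b,S)$ have depth $j$.
Call a valuation of $K_x$ \emph{safe} if the following holds.
Whenever it is extended to a valuation $g$ of all descendants of $\kappa_D$ such that
\[ g_\kappa\equiv_{\max(t+n,\tau(b'))}\lambda_{\dn b'}\qquad\text{for every proper descendant }\kappa=(b',S')\text{ of }\kappa_D, \]
the assignment induced on $S$ extends to $D$ so as to falsify all disjuncts whose support meets $D$ and lies in $Q$.
These supports lie in $S\cup D$.

Let $U:=\dn\beta(x)\cup\dn\beta(q)$.
We show that the valuation of $K_x$ given by $\lambda_U$ is safe.
Given an extension $g$ as above, we apply the induction hypothesis to $Q':=S\cup D$, $P':=S\cup\{q\}$ and $t+n$.
The set $Q'$ has no existential variables.
Value its cells that contain $x$ or $q$ by $\lambda_U$.
Its other cells meeting $P'$ are descendants of $\kappa_D$, and we value them by $g$.
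All these cells are $(t+n)$-good.
To check ($\ast$), let $S'$ be the cluster of a cell of $Q'$.
Since $\kappa_D$ is still a cell of $Q'$, one of the following holds.
\begin{itemize}
\item $S'\subseteq S$. Then all exits within $Q'$ are contained in $P'$.
\item $S'\supseteq P'$. Then no exit is rooted.
\item $S'\cap P'=\emptyset$. As $P'$ is connected, (T1) allows at most one rooted exit.
\item $S'$ contains one of $S$ and $\{q\}$ and is disjoint from the other. Then the bar between $x$ and $q$ is an exit into the component containing $P'\setminus S'$. By (T1), no other exit is rooted.
\end{itemize}
So the induction hypothesis applies.
The bar literals on $x,q$ are false because $\lambda_U$ preserves truth values.
This proves safety.

Now consider the following property of a map $\dn b\to A$:
\begin{quote}
it extends to a safe valuation $g$ of $K_x$ with $g_\kappa\equiv_{\max(t+j+1,\tau(b'))}\lambda_{\dn b'}$ for all cells $\kappa=(b',S')\in K_x$ deeper than $\kappa_D$.
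\end{quote}
The map $\lambda_U|_{\dn b}$ has this property.
Put $s:=\max(t+j,\tau(b))$.
Every equivalence mentioned in the property, including those in the definition of safety, concerns a proper extension $b'$ of $b$.
If there is such a $b'$, then $j<n$ and $\tau(b')>\tau(b)$.
So all these equivalences have time at least $s+1$.
There are at most $n^2$ cells, and falsifying the disjuncts by a choice of values for $D$ is expressed with quantifier rank at most $n$.
The property is therefore first-order definable with rank at most $\rho(s+1)+n^2+n=\rho(s)$.
If $\kappa_D$ is $(t+j)$-good under a valuation $h$, then $h_{\kappa_D}\equiv_s\lambda_U|_{\dn b}$, so $h_{\kappa_D}$ has the property as well.

\paragraph{Step 3: reserving cells.}
A bar inside the core that is not contained in $P$ \emph{reserves} the universal cells containing exactly one of its ends.
The bar $xq$ of a maximal pendant set $D$ \emph{reserves} the cells of $K_x$ deeper than $\kappa_D$.
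A bar is a rooted exit of every cell it reserves.
In the first case this holds by the definition of the core, and in the second by the choice of $\kappa_D$.
By ($\ast$), no cell is reserved by two bars.
Moreover, a reserved cell does not meet $P$ and has no variable tied to it.

\paragraph{Step 4: completing the valuation.}
We extend $h$ to all cells of $Q$ so that every cell of depth $j$ is $(t+j)$-good.
All cells reserved by one bar will be valued at the same time.
Suppose that the cells of depth at most $j$ are done, and let $\kappa=(b,S)$ be a cell of depth $j+1$ without a value.
Then $\kappa$ is universal and $S\subseteq X$.

Suppose that $\kappa$ is not reserved.
The variables tied to $\kappa$ are pairwise linked through $W$, so their nodes form a chain.
Let $d$ be the longest of these nodes, or the empty sequence if there are none.
The nodes in $\dn d$ have time at most $t$, and $b\notin\dn d$.
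The valuation gives a $(t+j)$-faithful map on $(\dn b-b)\cup\dn d$.
Lemma~\ref{lem:extend} extends it to $b$, and the new value makes $\kappa$ $(t+j+1)$-good.

Suppose that $\kappa$ is reserved by the bar $xq$ of a maximal pendant set $D$.
Then its parent is $\kappa_D$.
By Step 2 we can value all cells reserved by this bar so that they are $(t+j+1)$-good and $h|_{K_x}$ is safe.
If the bar of $D$ reserves no cell, Step 2 shows directly that $h|_{K_x}$ is safe once $\kappa_D$ is valued.

Suppose that $\kappa$ is reserved by a bar $xq$ inside the core.
Let $U:=\dn\beta(x)\cup\dn\beta(q)$.
Let $U_0$ be the set of nodes of those cells in $K_x\cup K_q$ that this bar does not reserve.
There are two cases.
\begin{itemize}
\item $x$ and $q$ have a common universal cell. Then $U_0=\dn b_0$, where $b_0$ is the node of the deepest common cell, which is a proper ancestor of $\kappa$. All nodes in $U\setminus U_0$ properly extend $b_0$.
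\item Otherwise all the cells in question are existential. They meet $P$, they are $t$-good, and $\tau(U_0)\le t$.
\end{itemize}
In both cases the valuation gives a $(t+j)$-faithful map on $U_0$, which Lemma~\ref{lem:extend} extends to $U$.
Give each cell reserved by the bar the value of its node.
Then $h_x\cup h_q$ is a $(t+j+1)$-faithful map.
So the reserved cells are $(t+j+1)$-good, and the bar literals on $x,q$ are false in $\cA$.
If a bar inside the core and not contained in $P$ reserves no cell, then $U_0=U$.
The same two cases then show that $h_x\cup h_q$ is faithful in the completed valuation.

\paragraph{Step 5: the assignment.}
All cells are now $(t+n)$-good.
On the core we use the assignment induced by $h$.
By Claim I and Step 4, it falsifies every disjunct with support in the core, except possibly bar literals with support in $P$.
For each maximal pendant set $D$, safety provides values on $D$ that falsify all disjuncts whose support lies in $Q$ and meets $D$.
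Outside $D$ these supports contain only core variables, so the choices for different $D$ are compatible.
This proves Claim II, and with it Lemma~\ref{lem:univ}.\qed

\end{document}
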